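\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Littlewood's conjecture for quadratic series]{On Littlewood's conjecture for two quadratic series over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J61, 11J13, 11G20, 11B85}
\keywords{Littlewood conjecture, Quadratic power series, Hasse--Witt matrix, Finite field}

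\begin{abstract}
Littlewood's conjecture for power series over a finite field is open, and in odd characteristic it is open even for two quadratic series. We prove it, with a power saving and in every odd characteristic, for any two quadratic series that generate a function field of genus at most one. When one series has genus zero and the other is arbitrary, we prove it unless $p$ explicit Hasse--Witt determinants degenerate in one of two ways. Among the series of genus $g$ over $\F_q$, the proportion left out is $O_g(1/q)$. The proof finds one short palindrome in the expansion of the second series in powers of a unit of the first field, and lengthens it by Frobenius.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k=\F_q$ have characteristic $p$, and give $k((1/t))$ the absolute value $|f|=q^{\deg f}$. Write $\|f\|$ for the distance from $f$ to $k[t]$. Littlewood's conjecture over $k$ asserts that
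\begin{equation}\label{lit}
\inf_{Q\in k[t]\setminus\{0\}}|Q|\,\|Q\alpha\|\,\|Q\beta\|=0
\end{equation}
for all $\alpha,\beta\in k((1/t))$. The question is due to Davenport and Lewis \cite{DL}, who found counterexamples when the constant field is infinite. Over finite fields it remains open; see \cite{Hof} for a recent account. Its $t$-adic variant fails in odd characteristic, by Adiceam--Nesharim--Lunnon \cite{ANL} for $p=3$ and by Lai--Sprang \cite{LS} in general.

The basic test case is a pair of quadratic series from different fields, the analogue of the unsolved real pair $(\sqrt2,\sqrt3)$. Both series are then badly approximable, and $1,\alpha,\beta$ are linearly independent over $k(t)$, so neither of the trivial reasons for \eqref{lit} applies. De Mathan \cite{dM} proved \eqref{lit} for quadratic pairs in characteristic $2$. Adamczewski and Bugeaud \cite{AB} proved it for certain other algebraic pairs, using palindromes in continued fractions.

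This paper treats quadratic pairs in odd characteristic, and $p$ is odd from now on. We shall obtain the following property, which is stronger than \eqref{lit}.
\begin{enumerate}
\item[(L)] There are $C,\eta>0$ and polynomials $Q\in k[t]$ of arbitrarily large degree such that
$$\|Q\alpha\|\le C|Q|^{-1},\qquad \|Q\beta\|\le |Q|^{-\eta}.$$
\end{enumerate}
For these $Q$, the product in \eqref{lit} is at most $C|Q|^{-\eta}$. Our first result has no hypothesis on $q$.

\begin{Th}\label{thm1}
Let $\alpha,\beta\in k((1/t))$ be quadratic over $k(t)$. If $k(t,\alpha,\beta)$ has genus at most one, then $(\alpha,\beta)$ or $(\beta,\alpha)$ satisfies {\rm(L)}. In particular, Littlewood's conjecture holds for
$$\alpha=\sqrt{t^2+at+b},\qquad \beta=\sqrt{t^2+ct+d}$$
for all $a,b,c,d\in k$.
\end{Th}

Next, suppose only that $k(t,\alpha)$ has genus zero, and let $\beta\notin k(t,\alpha)$ be any quadratic series. After a finite extension of $k$ and an affine change of $t$, we may assume (Lemma \ref{lem:red}) that
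\begin{equation}\label{norm}
\alpha^2=t^2-4,\qquad \beta^2=(t-2)^{e}(t+2)^{e'}D(t).
\end{equation}
Here $e,e'\in\{0,1\}$, and $D$ is monic, squarefree and prime to $t^2-4$. Put $G=\deg D\ge1$ and
\begin{equation}\label{delta}
\Delta(x)=x^GD(x+x^{-1}),\qquad \Delta(x)^{(p-1)/2}=\sum_{i\in\Z}c_ix^i.
\end{equation}
For $0\le r\le p-1$, define
\begin{equation}\label{mat}
M_r=(c_{r-i+pj})_{0\le i,j\le G-1},\qquad h_r=\det M_r.
\end{equation}
The field $k(t,\alpha,\beta)$ is the function field of $y^2=\Delta(x)$, a curve of genus $G-1$. Deleting the first row and column of $M_0$ gives its Hasse--Witt matrix, up to transposition. Thus $h_0\ne0$ exactly when this curve is ordinary.

\begin{Th}\label{thm2}
The pair \eqref{norm} satisfies {\rm(L)}, except possibly in the following two cases:
\begin{enumerate}[\rm(a)]
\item $h_0=h_1=\cdots=h_{p-1}=0$;
\item no $h_r$ vanishes, and $(h_r/h_{r-1})^2$ has multiplicative order $3$ for every $1\le r\le p-1$.
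\end{enumerate}
\end{Th}

Case (b) cannot occur when $p=3$. For large $p$, a mild condition on the roots of $\Delta$ excludes both cases.

\begin{Th}\label{thm3}
For each $G$ there is a constant $N(G)$ with the following property. If $p>N(G)$, and no quotient of two distinct roots of $\Delta$ has multiplicative order at most $N(G)$, then the pair \eqref{norm} satisfies {\rm(L)}.
\end{Th}

The last two theorems give an estimate that is uniform in the characteristic.

\begin{Cor}\label{cor}
Let $\alpha\in k((1/t))$ be quadratic, with $k(t,\alpha)$ of genus zero, and let $g\ge0$. Then $(\alpha,\sqrt D)$ satisfies {\rm(L)} for all but $O_g(q^{2g+1})$ of the $q^{2g+2}-q^{2g+1}$ monic squarefree polynomials $D\in k[t]$ of degree $2g+2$.
\end{Cor}

\begin{remark}
These results settle the quadratic case in genus at most one. They fall short of all quadratic pairs, and so of the full conjecture. I know de Mathan's work only from my recollection of the account in \cite{AB}, which also mentions partial results of his over other finite fields. I have not been able to compare those with the results here, and I claim no novelty for the easy case $G=1$.
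\end{remark}

The proof combines several familiar devices. Coefficients of an algebraic series obey a recursion on base $p$ digits, as in Christol's theorem \cite{Chr}. Quotients of consecutive matrices $M_r$ are companion matrices, and they give pseudo-reflections as in the hypergeometric groups of \cite{BH}. We then compare the fixed points of two permutations modulo $2$, in the manner of Heath-Brown and Zagier \cite{Zag}.

Section \ref{sec2} reduces (L) to finding one symmetric block of coefficients, and proves a lemma on finite subgroups of $\PGL_2$. Section \ref{sec3} finds the block.

\section{Preliminaries on quadratic series and finite groups}\label{sec2}

\subsection{Normalization}

\begin{Lemma}\label{lem:red}
Property {\rm(L)} is unchanged by each of the following operations:
\begin{enumerate}[\rm(i)]
\item replacing either series $\gamma$ by $r\gamma+s$, with $r,s\in k(t)$ and $r\ne0$;
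\item an affine change of $t$;
\item a finite extension of $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), multiply $Q$ by a common denominator of $r$ and $s$, and adjust $C$ and $\eta$. Part (ii) is clear. For (iii), write a solution over the extension as $Q=\sum Q_i\omega_i$, where $(\omega_i)$ is a basis over $k$ and $Q_i\in k[t]$. Fractional parts are computed coordinatewise, so a $Q_i$ of largest degree is a solution over $k$.
\end{proof}

A quadratic extension of $k(t)$ inside $k((1/t))$ is generated by the square root of a monic squarefree polynomial of degree $2g+2$, where $g$ is its genus. When $g=0$, we can move the two roots to $\pm2$. This gives \eqref{norm}.

Let $x\in k((1/t))$ be the solution of $t=x+x^{-1}$ with $|x|<1$. Then $k((1/t))=k((x))$ and $|x|=q^{-1}$. The ring $k[t]$ consists of the Laurent polynomials invariant under $x\mapsto x^{-1}$. The polynomial $\Delta$ is monic, reciprocal and squarefree, of degree $2G$. Put
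$$Y=\Delta^{-1/2}=\sum_{n\in\Z}y_nx^n,\qquad y_0=1,\quad y_n=0\ \ (n<0).$$
Since $t\mp2=(1\mp x)^2/x$, after dividing $\beta$ by $\pm D$ we may take
\begin{equation}\label{ab}
\alpha=x^{-1}-x,\qquad \beta=x^{(G-e-e')/2}(1-x)^e(1+x)^{e'}\,Y.
\end{equation}
The identity $Y=\Delta^{(p-1)/2}Y^p$ and the reciprocity of $\Delta$ give
\begin{equation}\label{frob}
y_m=\sum_{n}c_{m-pn}\,y_n^p,\qquad c_{G(p-1)-i}=c_i,
\end{equation}
and $c_i=0$ unless $0\le i\le G(p-1)$.

\subsection{Symmetric blocks}

\begin{Def}
A series $\sum b_nx^n$ is symmetric on the integer interval $[A,B]$, with sign $\epsilon=\pm1$, if $b_{A+B-n}=\epsilon b_n$ for all $A\le n\le B$.
\end{Def}

\begin{Prop}\label{prop:amp}
Suppose that $Y$ is symmetric on $[A,B]$, and that the integers
$$\ell=B-A+2-G,\qquad s=A+B+G$$
are positive. Then $(\alpha,\beta)$ satisfies {\rm(L)}.
\end{Prop}

\begin{proof}
Put $A'=p(A-1)+G(p-1)+1$ and $B'=pB+p-1$. For $m\in[A',B']$, only indices $n\in[A,B]$ contribute to \eqref{frob}. Since $A'+B'=p(A+B)+G(p-1)$, we get
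$$y_{A'+B'-m}=\sum_{n=A}^{B}c_{m-p(A+B-n)}\,y_n^p=\epsilon\,y_m.$$
Thus $Y$ is symmetric on $[A',B']$. The invariants of this interval are $p\ell$ and $ps$. After $\nu$ steps we have a symmetric block of length $p^\nu\ell+O(1)$ with centre $p^\nu s/2+O(1)$.

Multiplication by $1+\delta x$, where $\delta=\pm1$, turns symmetry on $[A,B]$ with sign $\epsilon$ into symmetry on $[A+1,B]$ with sign $\delta\epsilon$. By \eqref{ab}, we can therefore choose $u\in\{1,\,1+x,\,1-x,\,1-x^2\}$ so that $u\beta$ is symmetric with sign $+1$ on $[n-R,n+R]$, for integers
$$n=p^\nu s/2+O(1),\qquad R=p^\nu\ell/2+O(1).$$
Define
$$Q=u(x)x^{-n}+u(x^{-1})x^{n}\in k[t].$$
It has degree $n$ when $\nu$ is large. With $v(x)=(x^{-1}-x)u(x)$, we have
$$Q\alpha-\bigl(v(x)x^{-n}+v(x^{-1})x^n\bigr)=2(x^{-1}-x)u(x^{-1})x^n.$$
Hence $\|Q\alpha\|\le q^{3-n}$.

Any series $\sum b_ix^i$ is congruent modulo $k[t]$ to $\sum_{i>0}(b_i-b_{-i})x^i$. So $\|x^{-n}u\beta\|\le q^{-R}$, and
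$$\|Q\beta\|\le q^{-\min(R,n)+O(1)}.$$
Letting $\nu\to\infty$ gives (L) for every $\eta<\min(1,\ell/s)$.
\end{proof}

\subsection{The digit operators}

Let $V=k^G$, with basis $e_0,\dots,e_{G-1}$. Let $\iota$ be the linear involution that reverses the coordinates. Put
$$w_n=(y_n,y_{n-1},\dots,y_{n-G+1})^T,\qquad \Phi_r(w)=M_rw^{(p)},$$
where $w^{(p)}$ is obtained by raising each coordinate to the $p$th power. Thus $w_0=e_0$. The two identities in \eqref{frob} give
\begin{equation}\label{digit}
w_{pn+r}=\Phi_r(w_n),\qquad \iota M_r\iota=M_{p-1-r}.
\end{equation}
In particular, $h_r=h_{p-1-r}$. By \eqref{mat}, the last $G-1$ rows of $M_r$ are the first $G-1$ rows of $M_{r-1}$.

\begin{Lemma}\label{lem:H}
If {\rm(L)} fails, then for both signs $\epsilon$,
\begin{equation}\label{H}
\iota w_n\ne\epsilon w_n\quad(n\ge0),\qquad w_n\ne\epsilon\,\iota w_{n-1}\quad(n\ge1).
\end{equation}
In particular, $G\ge2$ and $w_n\ne0$ for all $n\ge0$.
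\end{Lemma}

\begin{proof}
Equality in the first relation makes $Y$ symmetric on $[n-G+1,n]$, where $\ell=1$ and $s=2n+1$. Equality in the second makes $Y$ symmetric on $[n-G,n]$, where $\ell=2$ and $s=2n$. Now apply Proposition \ref{prop:amp}.
\end{proof}

\subsection{Finite subgroups of $\PGL_2$}

We use the following classification.

\begin{Th}[Dickson \cite{Dic}]\label{dickson}
Let $p$ be odd. A finite subgroup of $\PGL_2(\overline{\F}_p)$ either fixes a point of $\PP^1(\overline{\F}_p)$, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(\F_{q_0})$ or $\PGL_2(\F_{q_0})$ for some power $q_0$ of $p$.
\end{Th}

\begin{Lemma}\label{lem:line}
Let $\Sigma\subset\PP^1(k)$ have even cardinality, and let $\Lambda$ be its stabilizer in $\PGL_2(k)$. Let $N>1$ be odd and prime to $p$. Suppose that every point of $\Sigma$ is fixed by an element of $\Lambda$ of order $N$. Suppose also that some $\gamma\in\Lambda$ of order $N$ has exactly one of its two fixed points in $\Sigma$. Then $\Lambda\cong A_4$, $N=3$ and $|\Sigma|=4$.
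\end{Lemma}

\begin{proof}
First suppose that $\Lambda$ fixes a point over $\overline{\F}_p$, and move that point to $\infty$. Let $T$ be the group of translations in $\Lambda$. The quotient $\Lambda/T$ is cyclic and nontrivial. With a suitable origin, $\Lambda$ is therefore generated by $T$ and a map $z\mapsto cz$ with $c\ne1$. The set $T$ is a vector space over $\F_p(c)$. Hence the finite fixed point $\tau/(1-c^i)$ of any map $z\mapsto c^iz+\tau$ in $\Lambda\setminus T$ lies in $T$.

It follows that $\Sigma\setminus\{\infty\}$ is a nonempty $T$-stable subset of $T$, so it equals $T$. Since $|T|$ is odd, $\infty\in\Sigma$. Then both fixed points of $\gamma$ lie in $\Sigma$, a contradiction.

In every other case of Theorem \ref{dickson} except $A_4$, an element of order prime to $p$ is conjugate in $\Lambda$ to its inverse. An element conjugating $\gamma$ to $\gamma^{-1}\ne\gamma$ exchanges the two fixed points of $\gamma$. This is again a contradiction.

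So $\Lambda\cong A_4$ and $N=3$, whence $p\ge5$. The point stabilizers are cyclic, and the fixed points of the elements of order $3$ form two orbits of size $4$. The set $\Sigma$ is exactly one of them.
\end{proof}

\section{Proof of the Main Theorems}\label{sec3}

We begin with Theorem \ref{thm2}, on which the other results depend.

\subsection{Proof of Theorem \ref{thm2}}\label{sub31}

Assume that (L) fails, so that \eqref{H} holds. The finite set
$$S=\{[w_n]:n\ge0\}\subset\PP(V)$$
is mapped into itself by every $\Phi_r$. If $h_r\ne0$, then $\Phi_r$ is injective on $\PP(V)$, and so it permutes $S$.

\begin{Prop}\label{prop:mixed}
Either all the $h_r$ vanish or none does.
\end{Prop}

\begin{proof}
Otherwise, since $h_r=h_{p-1-r}$, there is an $r$ with $h_{r-1}=0$ and $h_r\ne0$. As $\Phi_r$ permutes $S$, we have $[\Phi_r(w_n)]=[e_0]$ for some $n\ge0$. The last $G-1$ rows of $M_r$ then annihilate $w_n^{(p)}$. These rows are independent, and they are rows of the singular matrix $M_{r-1}$. So they span its row space, and $w_{pn+r-1}=0$. This contradicts Lemma \ref{lem:H}.
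\end{proof}

Suppose from now on that no $h_r$ vanishes. We must show that (b) holds. The maps $\Phi_r$ generate a finite group $\Gamma$ of semilinear bijections of $V$. By \eqref{digit}, $S$ is the $\Gamma$-orbit of $[e_0]$.

Fix $1\le r\le p-1$, and put
$$B_r=\Phi_r\Phi_{r-1}^{-1}=M_rM_{r-1}^{-1}\in\Gamma.$$
Because $M_r$ and $M_{r-1}$ share $G-1$ rows, this linear map has the form
$$B_r(v_0,\dots,v_{G-1})=(*,v_0,\dots,v_{G-2}).$$
Taking determinants, we find
$$B_re_{G-1}=\lambda e_0,\qquad \lambda=\lambda_r=(-1)^{G-1}h_r/h_{r-1}.$$
Thus $[\iota e_0]=[e_{G-1}]$ lies in $S$. Since $\iota$ normalizes $\Gamma$, it follows that $\iota S=S$. By \eqref{H}, $\iota$ has no fixed point in $S$. Therefore
\begin{equation}\label{even}
|S|\ \text{is even}.
\end{equation}

The linear map $J=B_r\iota$ also permutes $S$. It satisfies
$$J(v_0,\dots,v_{G-1})=(*,v_{G-1},\dots,v_1),\qquad Je_0=\lambda e_0.$$
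Let $E_+$ and $E_-$ be its eigenspaces for the eigenvalues $1$ and $-1$.

\begin{Prop}\label{prop:eig}
The set $S$ meets neither $\PP(E_+)$ nor $\PP(E_-)$. Moreover, $\lambda\ne\pm1$ and $V=ke_0\oplus E_+\oplus E_-$.
\end{Prop}

\begin{proof}
Both $\iota$ and $\Phi_{r-1}$ permute $S$. So each point of $S$ is represented by $v=\iota w_{n-1}$ for some $n\ge1$ with $n\equiv r\pmod p$. Then $Jv=B_rw_{n-1}=w_n$, which differs from $\pm v$ by \eqref{H}. Applied to $[e_0]$, this gives $\lambda\ne\pm1$. The decomposition follows because $J$ induces an involution on $V/ke_0$.
\end{proof}

Choose an odd integer $m$ such that the order of $J^m$ is a power of $2$. By \eqref{even}, $J^m$ has an even number of fixed points in $S$. Hence it has an odd number of fixed points in $S\setminus\{[e_0]\}$. None of these lies in $\PP(E_\pm)$. Therefore $\lambda^m=\epsilon$ for some sign $\epsilon$, and they all lie in $\PP(ke_0\oplus E_\epsilon)$.

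This projective space is fixed pointwise by $J^m$, and it is a union of lines through $[e_0]$. Consequently there is a nonzero $f\in E_\epsilon$ such that, with $W=ke_0\oplus kf$, the set
$$\Sigma=S\cap\PP(W)$$
has even cardinality.

Let $N$ be the order of $\lambda^2$. It is greater than $1$, it is prime to $p$, and it divides the odd number $m$. The image of $J^2-1$ is $ke_0$. Given $[v]\in\Sigma$, choose $\sigma\in\Gamma$ with $[\sigma e_0]=[v]$. The map $\sigma J^2\sigma^{-1}$ is linear and permutes $S$. It is the identity on $V/kv$, and it multiplies $v$ by a Galois conjugate of $\lambda^2$. So it preserves $W$, and it induces an element of $\PGL(W)$ of order $N$ that stabilizes $\Sigma$ and fixes $[v]$.

Finally, the fixed points of $J^2$ on $\PP(W)$ are $[e_0]\in\Sigma$ and $[f]\notin\Sigma$. Lemma \ref{lem:line} gives $N=3$. Since $r$ was arbitrary, (b) holds. \qed

\subsection{Proof of Theorem \ref{thm1}}

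If $\beta\in k(t,\alpha)$, then (L) follows from Dirichlet's theorem and Lemma \ref{lem:red}. Otherwise, the genus of $k(t,\alpha,\beta)$ is the sum of the genera of its three quadratic subfields. After exchanging $\alpha$ and $\beta$ if necessary, we may therefore assume \eqref{norm}, with $G\le2$.

Suppose that (L) fails. Then $G=2$ by Lemma \ref{lem:H}, and we have to exclude the two cases of Theorem \ref{thm2}.

In case (a), take $r=(p-1)/2$. The matrix $M_r$ commutes with $\iota$ and has rank at most one. Its image contains $w_r$, so $\iota w_r=\pm w_r$. This contradicts \eqref{H}.

In case (b), we have $p\ge5$. In the notation of Subsection \ref{sub31}, $W=V$, and $\epsilon=1$ because $J$ is trivial on $V/ke_0$. So each $\lambda_r$ has order $3$. By Lemma \ref{lem:line}, $|S|=4$ and the stabilizer of $S$ in $\PGL_2(k)$ is $A_4$. In $A_4$, the product of an element of order $3$ and an involution has order $3$. Hence
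$$B_r=J\iota=\begin{pmatrix}u_r&\lambda_r\\1&0\end{pmatrix}$$
has order $3$ in $\PGL_2(k)$, which means that $\lambda_r=-u_r^2$.

Put $\zeta=u_1$, so that $\zeta^4-\zeta^2+1=0$. In the coordinate $v_0/v_1$, the set $S$ is $\{\infty,0,\zeta,\zeta^{-1}\}$. It contains $B_r(\infty)=u_r\ne0$. Since $w_r=B_rw_{r-1}$, we obtain
$$y_r=u_ry_{r-1}-u_r^2y_{r-2},\qquad u_r\in\{\zeta,\zeta^{-1}\}\qquad(1\le r\le4).$$
Write $y_r=\zeta^rz_r$ and $s=\zeta^{-2}$. Then $s^2-s+1=0$, $z_0=z_1=1$, and
\begin{equation}\label{z}
z_r\in\{z_{r-1}-z_{r-2},\ sz_{r-1}-s^2z_{r-2}\}\qquad(2\le r\le4).
\end{equation}
In particular, $z_2\in\{0,1\}$. The coefficients of $x$ and $x^3$ in $\Delta=Y^{-2}$ are $-2\zeta$ and $(-2z_3+6z_2-4)\zeta^3$. They are equal, so
$$z_3=3z_2-2+s.$$

If $z_2=1$, then \eqref{z} gives $1+s\in\{0,1\}$. This is impossible for $p\ge5$.

If $z_2=0$, then \eqref{z} gives $s-2\in\{-1,-s^2\}$. Since $s\ne1$, we get $2s=3$. This forces $p=7$, $s=5$ and $z_3=3$. The coefficient of $x^4$ in $\Delta$ is $1$, so $-2z_4+6z_3+5=s^2$, that is, $z_4=6$. But \eqref{z} gives $z_4\in\{3,1\}$, a contradiction.

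For the last assertion of the theorem, \eqref{lit} is trivial if either series is rational. Otherwise $k(t,\alpha,\beta)$ is branched over at most four points, and so has genus at most one. \qed

\subsection{Proof of Theorem \ref{thm3}}

In both cases of Theorem \ref{thm2}, we have
\begin{equation}\label{six}
h_0^6=h_1^6=\cdots=h_{p-1}^6.
\end{equation}
We rule this out by passing to characteristic zero. Write $\Delta=\sum\Delta_ix^i$ and $F=\Delta^{(p-1)/2}$. The equation $2\Delta F'+\Delta'F=0$ says that the sequence $b_m=c_m$ satisfies
\begin{equation}\label{rec}
\sum_{i=0}^{2G}\Bigl(m-\frac i2\Bigr)\Delta_i\,b_{m-i}=0\qquad(m\in\Z).
\end{equation}
The coefficients depend only on $m$ modulo $p$. So the sequences $b_m=c_{m+pj}$ are solutions too. Let $U_m$ be the $2G\times G$ matrix
$$U_m=(c_{m-i+pj})_{0\le i<2G,\ 0\le j<G}.$$
For $0\le m<p$, its top $G\times G$ minor is $h_m$.

\begin{Prop}\label{prop:rank}
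If $p>2G$, then $U_{2G}$ has rank $G$.
\end{Prop}

\begin{proof}
Let $(a_j)$ be in its kernel, and put $\Psi=F\sum_ja_jx^{-pj}=\sum b_mx^m$. Then $b_1=\dots=b_{2G}=0$. The extreme coefficients of \eqref{rec} are $m$ and $m-G$. Running the recurrence in both directions gives $b_m=0$ for $-G<m<p$.

Thus $\Psi=\Psi_-+\Psi_+$, with exponents in $[-p(G-1),-G]$ and $[p,G(p-1)]$ respectively. At least $2G$ zero coefficients separate the two parts, so each part satisfies \eqref{rec}. Hence $\Psi_\pm/F\in k(x^p)$. The roots of $F$ have multiplicity less than $p$, so $F$ divides $\Psi_\pm$ in $k[x^{\pm1}]$. Both intervals have width less than $\deg F$. Therefore $\Psi=0$, and every $a_j$ vanishes.
\end{proof}

Suppose that Theorem \ref{thm3} fails for some $G$. For each $N$, choose a counterexample with $p>N$ in which no quotient of distinct roots has order at most $N$. Take a nonprincipal ultraproduct of the algebraic closures of the constant fields. It has characteristic zero. The roots of $\Delta$ and the entries of the $U_m$, for $m\ge2G$, generate a countable subfield, which we embed in $\C$. We obtain the following data over $\C$.
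\begin{enumerate}[(i)]
\item A monic reciprocal polynomial $\Delta$ with distinct roots $\rho_1,\dots,\rho_{2G}$, such that no $\rho_i/\rho_j$ with $i\ne j$ is a root of unity.
\item Matrices $U_m$ for $m\ge2G$, with $U_{2G}$ of rank $G$, and with $U_m=T_mU_{m-1}$ for $m>2G$. Here $T_m$ is the companion matrix of \eqref{rec}. It is invertible, so every $U_m$ has rank $G$.
\item Top minors $h_m$ of these matrices, whose sixth powers are all equal, by \eqref{six}.
\end{enumerate}

We have $T_m=T+T'/m$, where $T$ has eigenvalues $\rho_i$ and eigenvectors $(1,\rho_i^{-1},\dots,\rho_i^{1-2G})^T$. Put $\phi(z)=\Delta(1/z)$. The eigenvalues of $T_m$ are the roots of $\phi(z)+z\phi'(z)/(2m)$, namely
$$\rho_i\Bigl(1-\frac1{2m}\Bigr)+O(m^{-2}).$$
So in the eigenbasis of $T$, the diagonal entries of $T'$ are $-\rho_i/2$.

Let $P(m)=(P_I(m))_{|I|=G}$ be the vector of maximal minors of $U_m$ in that basis. Let $\mu_m>0$ be its maximum norm, and write $\rho_I=\prod_{i\in I}\rho_i$. Then
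\begin{equation}\label{pl}
P_I(m+1)=\rho_I\Bigl(1-\frac G{2m}+O(m^{-2})\Bigr)P_I(m)+O\Bigl(\frac1m\max_{I'\ne I}|P_{I'}(m)|\Bigr).
\end{equation}
By the Cauchy--Binet formula,
\begin{equation}\label{cb}
h_m=\sum_IV_IP_I(m),
\end{equation}
where the $V_I$ are nonzero Vandermonde determinants.

\begin{Prop}\label{prop:lim}
Every limit point $P$ of $P(m)/\mu_m$ has exactly one nonzero coordinate $P_I$, and $|\rho_I|=1$ for this $I$.
\end{Prop}

\begin{proof}
Along a subsequence giving $P$, and for each fixed $\nu\ge0$, the quotient $h_{m+\nu}/\mu_m$ tends to
$$H(\nu)=\sum_IV_IP_I\rho_I^{\,\nu}.$$
By (iii), $H(\nu)^6$ is independent of $\nu$.

The group generated by the $\rho_i$, modulo torsion, is free abelian. Give it a total group order. By (i), the images of the $\rho_i$ are distinct. The sets $I$ with $P_I\ne0$ are the bases of a matroid, because $P$ is a nonzero Pl\"ucker vector. By the greedy algorithm, exactly one basis $I_+$ maximizes the image of $\rho_I$, and exactly one basis $I_-$ minimizes it.

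Both characters $\nu\mapsto\rho_{I_\pm}^{6\nu}$ therefore occur in $H(\nu)^6$ with nonzero coefficient. Linear independence of characters gives $\rho_{I_+}^6=\rho_{I_-}^6=1$. So the maximum equals the minimum, and there is only one basis.
\end{proof}

By Proposition \ref{prop:lim}, for large $m$ all coordinates of $P(m)$ but one are $o(\mu_m)$, and the remaining index $I$ has $|\rho_I|=1$. Formula \eqref{pl} now gives
$$\frac{\mu_{m+1}}{\mu_m}=1-\frac G{2m}+o\Bigl(\frac1m\Bigr).$$
Thus $\mu_m\to0$. On the other hand, \eqref{cb} shows that $|h_m|/\mu_m$ lies between two positive constants for large $m$. So $|h_m|$ is eventually nonzero and tends to zero, contrary to (iii). \qed

\subsection{Proof of Corollary \ref{cor}}

Put $G=2g+2$. A nonzero polynomial of degree $d$ over $\overline{\F}_p$ has at most $dq^{G-1}$ zeros in $k^G$. It is therefore enough to place the exceptional $D$ on a hypersurface of degree $O_g(1)$. The normalization of $\alpha$ acts affinely on the coefficients of $D$, so we may assume $\alpha^2=t^2-4$. We discard the hypersurface $D(2)D(-2)=0$.

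Suppose that $p>N(G)$. Consider the product of all $\rho_i^n-\rho_j^n$, with $i\ne j$ and $1\le n\le N(G)$, where the $\rho_i$ are the roots of $\Delta$. It is a polynomial of degree $O_g(1)$ in the coefficients of $D$. It is nonzero, since the roots of $\Delta$ can be any $G$ reciprocal pairs. Theorem \ref{thm3} applies wherever it does not vanish.

Suppose that $p\le N(G)$. Each $h_r$ is a polynomial of degree at most $G(p-1)/2$ in the coefficients of $D$. By Theorem \ref{thm2}, the exceptional $D$ are zeros of $h_0$ if $p=3$, and of
$$h_0\,(h_0^4+h_0^2h_1^2+h_1^4)$$
if $p\ge5$. To see that these polynomials are nonzero, it suffices to find one $D$ over $\overline{\F}_p$, squarefree or not, with $h_1=h_0\ne0$.

Take $D=D_1^2$, where $D_1$ is monic, squarefree and prime to $t^2-4$. Then $\Delta=E^2$, where $E$ is monic, reciprocal and squarefree of degree $G$, and $F=E^{p-1}$. For each root $\rho$ of $E$ there is a $\kappa_\rho\ne0$ such that
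$$F(X/\rho)\equiv\kappa_\rho(X-1)^{p-1}=\kappa_\rho(1+X+\dots+X^{p-1})\pmod{X^p-1}.$$
Comparing coefficients, we see that $M_r$ sends $(\rho^{-pj})_j$ to $\kappa_\rho\rho^r(\rho^{-i})_i$. As $\rho$ varies, each of these two families of vectors is a basis. Hence $h_0\ne0$ and $h_1/h_0=\prod\rho=1$. \qed

\begin{remark}
Two cases of the quadratic problem are left open. The first consists of the degenerations (a) and (b) when $G\ge3$. The second is the case in which $k(t,\alpha)$ and $k(t,\beta)$ both have positive genus. Substituting a polynomial for $t$ preserves (L), so the theorems above do give pairs of the second kind, but only special ones.
\end{remark}

\end{document}
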